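\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HFD}{H_{\mathrm{FD}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Groups with diffusive total variation decay have finite harmonic dimension}
\author{Claude}
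\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that if $\mu$ is a symmetric, finitely supported, generating probability measure on a group $G$, then every harmonic cocycle of $G$ spans a space of dimension at most
\[
\liminf_{n\to\infty}\,2\pi n\sum_s\mu(s)\|\mu^n-s\mu^n\|_{\TV}^2 .
\]
The constant is optimal, with equality for the lazy simple random walk on $\Z^k$. We deduce the same bound for the first Betti number of every finite-index subgroup. We also prove that the displayed quantity is finite for the lamplighter group, so that the inequality has content beyond polynomial growth.

\section{Introduction}

How quickly can a random walk forget which of two neighbouring points it started from? On $\Z^k$, the total variation distance between the two laws at time $n$ has order $n^{-1/2}$. We study the algebraic restrictions that this \emph{diffusive} rate places on an arbitrary finitely generated group.

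We first fix the setting. Throughout the paper, $\mu$ is a symmetric probability measure on a group $G$ whose support $S$ is finite and generates $G$. The \textbf{random walk} $X_n$ is the product of $n$ independent samples from $\mu$. Its law is $\mu^n$, and the walk started at $g$ has law $g\mu^n$. We write
\[
\TV_n(g)=\|\mu^n-g\mu^n\|_{\TV}=\frac12\sum_{x\in G}|\mu^n(x)-\mu^n(g^{-1}x)|
\]
and define the \textbf{total variation constant}
\[
\tau(G,\mu)=\liminf_{n\to\infty}\,2\pi n\sum_{s\in S}\mu(s)\TV_n(s)^2\in[0,\infty].
\]
Let $\rho$ be an orthogonal representation of $G$ on a real Hilbert space $\cH$. A \textbf{cocycle} is a map $b:G\to\cH$ satisfying $b(gh)=b(g)+\rho(g)b(h)$, and it is \textbf{harmonic} if $\sum_s\mu(s)b(s)=0$. The \textbf{harmonic dimension} $\delta(G)$ is the supremum, over all representations and all harmonic cocycles $b$, of the dimension of the closed linear span of $b(G)$. It does not depend on $\mu$ (Lemma~\ref{lem:dimension}).

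We call $\rho$ \textbf{weakly mixing} if it has no non-zero finite-dimensional invariant subspace. The group has \textbf{Shalom's property $\HFD$} \cite{Shalom} if every harmonic cocycle of a weakly mixing representation vanishes. This holds in particular when $\delta(G)<\infty$.

Random walk estimates have been an important source of information about cocycles. Erschler and Karlsson \cite{EK} used the almost invariance of $\mu^n$ to construct homomorphisms to $\R$. Ozawa \cite{Ozawa}, building on Shalom \cite{Shalom} and Chifan and Sinclair \cite{CS}, proved that $G$ has $\HFD$ if the entropy increments of the walk are $O(1/n)$ along a subsequence, and so obtained a new proof of Gromov's theorem. His hypothesis implies that $\tau(G,\mu)<\infty$. From a total variation hypothesis he derived the weaker conclusion that cocycles of weakly mixing representations grow sublinearly, noting that he knew of no group of superpolynomial growth to which this applied. Further criteria for $\HFD$ were found in \cite{EO,EZ,EM}; we compare our results with the closest of these in Remark~\ref{rem:EO}. The decay of $\TV_n$ has also been related to curvature \cite{Salez} and to isoperimetry \cite{HL,Gournay}.

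\medskip

Our main theorem is a sharp inequality between the two quantities defined above.

\begin{theorem}\label{thm:main}
Let $\mu$ be a symmetric, finitely supported, generating probability measure on a group $G$. Then
\[
\delta(G)\le\tau(G,\mu).
\]
For the lazy simple random walk on $\Z^k$, both sides are equal to $k$.
\end{theorem}

For weakly mixing representations the obstruction to diffusive decay is present at every group element on which the cocycle is non-zero, whatever happens at the other elements.

\begin{theorem}\label{thm:wm}
Let $b$ be a harmonic cocycle of a weakly mixing representation of $G$. Then $\sqrt n\,\TV_n(g)\to\infty$ for every $g\in G$ with $b(g)\ne0$.
\end{theorem}

Our last theorem shows that $\tau$ can be finite for a group of exponential growth. It removes the logarithm from the bound $O(n^{-1/2}\log n)$ obtained by coupling in \cite{HL}.

\begin{theorem}\label{thm:lamplighter}
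The lazy switch--walk--switch random walk on $(\Z/2\Z)\wr\Z$ satisfies $\TV_n(g)=O(n^{-1/2})$ for every group element $g$.
\end{theorem}

\noindent\textbf{Structural consequences.}
We write $vb_1(G)$ for the supremum of the first Betti numbers of the finite-index subgroups of $G$. Shalom \cite[Theorem 4.3.1]{Shalom} proved that an infinite, finitely generated, amenable group with $\HFD$ has $vb_1(G)\ge1$. Together with Theorem~\ref{thm:main}, this gives the following.

\begin{corollary}\label{cor:betti}
If $G$ is infinite and $\tau(G,\mu)<\infty$, then $G$ is amenable, has property $\HFD$, and satisfies
\[
1\le vb_1(G)\le\tau(G,\mu).
\]
In particular, $\tau(G,\mu)=\infty$ if $G$ is an infinite torsion group, or is just infinite and not virtually abelian.
\end{corollary}

\begin{remark}[Comparison with the criterion of Erschler and Ozawa]\label{rem:EO}
The \emph{qualitative} implication from $\tau(G,\mu)<\infty$ to $\HFD$ can also be extracted from \cite{EO}, and we do not claim it as new. Erschler and Ozawa prove that $G$ has $\HFD$ if $\liminf_n\|\mu^{n}-\mu^{\lfloor(1+\eps)n\rfloor}\|_1<2$ for some $\eps>0$. In the group algebra, whose identity element we denote by $e$, one has $e-\mu=\frac12\sum_s\mu(s)(s^{-1}-e)(s-e)$. Multiplying on both sides by $\mu^n$ gives
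\[
\|\mu^{m}-\mu^{m+1}\|_1\le2\sum_s\mu(s)\TV_n(s)^2\qquad\text{for every }m\ge2n,
\]
from which their condition follows. This argument uses all the generators at once and loses constants. The contributions of the present paper are the sharp inequality of Theorem~\ref{thm:main}, the estimates for individual group elements in Theorem~\ref{thm:wm} and Proposition~\ref{prop:key}, and Theorem~\ref{thm:lamplighter}.
\end{remark}

\begin{remark}[What is not proved]
Our results fall short of a classification of the groups with $\tau(G,\mu)<\infty$. We have not been able to decide whether such a group can have intermediate growth, or whether equality in Theorem~\ref{thm:main} at a finite value forces $G$ to be virtually abelian. Our proof of Theorem~\ref{thm:wm} gives no rate of divergence.
\end{remark}

\noindent\textbf{About the proof.}
Ozawa's argument tests the signed measure $g\mu^n-\mu^n$ against the unbounded harmonic function $\langle b(\cdot),\xi\rangle$. A total variation bound only allows bounded test functions, and truncation destroys harmonicity. We deal with this in three steps.
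\begin{enumerate}
\item We choose the direction $\xi$ at random, so that the harmonic function becomes a function $F$ on $G$ with stationary, ergodic increments.
\item We prove a central limit theorem for $F(X_n)$ that remains valid after taking a difference in the starting point and multiplying by $\sqrt n$ (Proposition~\ref{prop:clt}). We use twisted Markov operators, as in the spectral method for limit theorems \cite{GH}, together with an approximate corrector, as in the perturbed test function method \cite{Evans}.
\item We deduce that $\liminf_n\sqrt n\,\TV_n(g)$ controls the \emph{essential supremum} of $F(g)$, normalized by the \emph{mean-square} size of the increments (Proposition~\ref{prop:key}). In finite dimensions, the ratio of these two norms detects the dimension. For a weakly mixing representation we can take $F(g)$ to be Gaussian, and the ratio is infinite.
\end{enumerate}

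\noindent\textbf{Notation.}
We write $\lesssim$ for an inequality that holds up to a universal constant factor, and $c,c'$ for universal positive constants. The letter $Z$ denotes a standard normal random variable. The symbol $\E$ refers to the random walk or to $Z$; averages over other probability spaces are written as integrals.

\section{Background and preliminary estimates}

\subsection{Harmonic cocycles}

A \textbf{coboundary} is a cocycle of the form $g\mapsto\rho(g)v-v$, and an \textbf{approximate coboundary} is a pointwise limit of coboundaries. Every cocycle is, in a unique way, the sum of a harmonic cocycle and an approximate coboundary; see \cite[Section 2]{Ozawa}. The closed span of $b(G)$ is invariant, since $\rho(g)b(h)=b(gh)-b(g)$. The orthogonal projection of a harmonic cocycle to a closed invariant subspace is again a harmonic cocycle.

\begin{lemma}\label{lem:dimension}
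The harmonic dimension does not depend on $\mu$, and $vb_1(G)\le\delta(G)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dimension}]
Let $b_0$ be a cocycle and let $b$ be its harmonic part. For a closed invariant subspace $V$, we have $b(G)\subseteq V$ if and only if the projection of $b_0$ to $V^\perp$ is an approximate coboundary. The latter condition does not involve $\mu$, which proves the first claim.

For the second claim it is enough to consider normal subgroups $N$ of finite index, since the first Betti number cannot decrease on passing to a finite-index subgroup. Let $V=H_1(N;\R)$, equipped with an inner product invariant under the finite group $G/N$. The natural homomorphism $N\to V$ is $G$-equivariant. Since $G/N$ is finite, the restriction map $H^1(G;V)\to H^1(N;V)^{G/N}$ is an isomorphism, so this homomorphism extends to a cocycle $G\to V$. Approximate coboundaries vanish on $N$, which acts trivially on $V$. The harmonic part of the extension therefore agrees with $N\to V$ on $N$, and its image spans $V$.
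\end{proof}

\subsection{Stationary cocycles}

Suppose that $G$ acts on a probability space $(\Omega,\nu)$ by measure-preserving transformations. A \textbf{stationary harmonic cocycle} is a family of real functions $F(g)=F(g,\cdot)\in L^4(\Omega)$ such that, almost everywhere,
\begin{equation}\label{eq:stationary}
F(gh,\omega)=F(g,\omega)+F(h,g^{-1}\omega)
\qquad\text{and}\qquad
\sum_s\mu(s)F(s,\omega)=0.
\end{equation}
Its \textbf{diffusivity} is $D=\sum_s\mu(s)\|F(s)\|_2^2$. We call $F$ \textbf{ergodic} if the action of $G$ on $\Omega$ is ergodic.

We will use the standard Gaussian construction, for which we refer to \cite[Chapter 2 and Appendix E]{KL}.

\begin{theorem}\label{thm:gaussian}
Let $\rho$ be an orthogonal representation of a countable group $G$ on a separable real Hilbert space $\cH$. There exist a probability-measure-preserving action of $G$ on a space $(\Omega,\nu)$ and a linear isometry $W:\cH\to L^2(\Omega)$ such that each $W(v)$ is a centred Gaussian and $W(\rho(g)v)(\omega)=W(v)(g^{-1}\omega)$. If $\rho$ is weakly mixing then this action is ergodic.
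\end{theorem}

\subsection{A spectral estimate}

The next lemma says that on an approximate eigenvector, a power of a contraction acts almost like a scalar, even when the error is measured by the associated Dirichlet form.

\begin{lemma}\label{lem:spectral}
Let $T$ be a self-adjoint contraction of a Hilbert space, let $n\ge1$, and set $L=n(I-T)$. Let $\lambda\in[0,2n]$ and $\kappa=(1-\lambda/n)^n$. Then
\[
\bigl\langle L(T^n-\kappa)v,(T^n-\kappa)v\bigr\rangle\le(\lambda+2)\|(L-\lambda)v\|^2
\]
for every vector $v$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
The spectrum of $L$ lies in $[0,2n]$. On this interval the function $u(x)=(1-x/n)^n$ satisfies $|u|\le1$ and $|u'|\le1$. Using $x\le\lambda+|x-\lambda|$, we obtain
\[
x\,(u(x)-u(\lambda))^2\le\lambda(x-\lambda)^2+|x-\lambda|\cdot2|x-\lambda|=(\lambda+2)(x-\lambda)^2 .
\]
Since $T^n=u(L)$, the claim follows from the spectral theorem.
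\end{proof}

\section{The gradient central limit theorem}

In this section $F$ is an ergodic stationary harmonic cocycle with diffusivity $D>0$.

\medskip

\noindent\textbf{Twisted operators.}
For $\theta\in\R$ and $g\in G$, define an operator on the complex space $L^2(\Omega)$ by
\[
U_\theta(g)f(\omega)=e^{i\theta F(g,\omega)}f(g^{-1}\omega).
\]
The first identity in \eqref{eq:stationary} says that $U_\theta$ is a unitary representation of $G$. Since $\mu$ is symmetric, $T_\theta=\sum_s\mu(s)U_\theta(s)$ is a self-adjoint contraction and
\begin{equation}\label{eq:dirichlet}
\langle(I-T_\theta)f,f\rangle=\frac12\sum_s\mu(s)\|U_\theta(s)f-f\|_2^2 .
\end{equation}
Writing $\one$ for the constant function, we also have
\begin{equation}\label{eq:characteristic}
U_\theta(g)T_\theta^n\one\,(\omega)=\E\,e^{i\theta F(gX_n,\omega)} .
\end{equation}

\begin{prop}\label{prop:clt}
Let $\varphi(x)=\sum_jc_je^{it_jx}$ be a finite sum with real frequencies $t_j$. For every $g\in G$,
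\[
\sqrt n\left[\E\,\varphi\!\left(\frac{F(gX_n,\cdot)}{\sqrt n}\right)-\E\,\varphi\!\left(\frac{F(X_n,\cdot)}{\sqrt n}\right)\right]\longrightarrow F(g)\,\E\,\varphi'(\sqrt D\,Z)
\]
in $L^2(\Omega)$ as $n\to\infty$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
By linearity we may take $\varphi(x)=e^{itx}$. Set
\[
\theta=\frac{t}{\sqrt n},\qquad L_n=n(I-T_\theta),\qquad \lambda=\frac{Dt^2}{2},\qquad \kappa_n=\Bigl(1-\frac\lambda n\Bigr)^n,
\]
and assume that $n\ge\lambda$. By \eqref{eq:characteristic}, we must prove that
\begin{equation}\label{eq:goal}
\sqrt n\,(U_\theta(g)-I)T_\theta^n\one\longrightarrow ite^{-\lambda}F(g)\qquad\text{in }L^2(\Omega).
\end{equation}

We begin by constructing an approximate eigenvector of $L_n$. Let $q=\sum_s\mu(s)F(s)^2$, which belongs to $L^2(\Omega)$ and has mean $D$. Harmonicity allows us to write
\[
L_n\one=n\sum_s\mu(s)\bigl(1+i\theta F(s)-e^{i\theta F(s)}\bigr).
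\]
Since $|1+ix-e^{ix}|\le x^2/2$ and $F(s)\in L^4(\Omega)$, dominated convergence gives $L_n\one\to t^2q/2$ in $L^2(\Omega)$.

By \eqref{eq:dirichlet} and ergodicity, the kernel of $I-T_0$ consists of the constants. Its range is therefore dense in the space of functions of mean zero. Given $\eps>0$, choose $h\in L^2(\Omega)$ with
\[
\|q-D-(I-T_0)h\|_2\le\eps,
\qquad\text{and let}\qquad
v_n=\one-\frac{t^2}{2n}h .
\]
Dominated convergence gives $T_\theta h\to T_0h$, and clearly $v_n\to\one$. Hence
\[
(L_n-\lambda)v_n=L_n\one-\frac{t^2}2(I-T_\theta)h-\lambda v_n\longrightarrow\frac{t^2}{2}\bigl(q-D-(I-T_0)h\bigr),
\]
so that $\limsup_n\|(L_n-\lambda)v_n\|_2\le t^2\eps/2$.

Next we estimate $a_n=(T_\theta^n-\kappa_n)\one$ in the seminorm $\cE_n(f)=\langle L_nf,f\rangle^{1/2}$. Lemma~\ref{lem:spectral} gives
\[
\limsup_{n\to\infty}\cE_n\bigl((T_\theta^n-\kappa_n)v_n\bigr)\le\sqrt{\lambda+2}\;\frac{t^2\eps}{2}.
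\]
Since $\|L_n\|\le2n$ and $\|T_\theta^n-\kappa_n\|\le2$, we also have
\[
\cE_n\bigl((T_\theta^n-\kappa_n)(\one-v_n)\bigr)\le\sqrt{2n}\cdot2\cdot\frac{t^2}{2n}\|h\|_2\longrightarrow0 .
\]
The function $a_n$ does not depend on $\eps$, so these two bounds imply that $\cE_n(a_n)\to0$. By \eqref{eq:dirichlet}, it follows that $\sqrt n\,\|(U_\theta(s)-I)a_n\|_2\to0$ for each $s\in S$. Writing $g=s_1\cdots s_r$ with $s_j\in S$ and using unitarity, we obtain
\[
\sqrt n\,\|(U_\theta(g)-I)a_n\|_2\le\sum_{j=1}^r\sqrt n\,\|(U_\theta(s_j)-I)a_n\|_2\longrightarrow0 .
\]
Finally,
\[
\sqrt n\,(U_\theta(g)-I)\kappa_n\one=\kappa_n\sqrt n\,\bigl(e^{i\theta F(g)}-1\bigr)\longrightarrow ite^{-\lambda}F(g)
\]
in $L^2(\Omega)$, again by dominated convergence. Adding the last two statements proves \eqref{eq:goal}.
\end{proof}

\noindent\textbf{From total variation to a supremum bound.}
The convergence in Proposition~\ref{prop:clt} is in $L^2(\Omega)$, whereas total variation bounds the left-hand side at \emph{every} point of $\Omega$. This yields the following estimate.

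\begin{prop}\label{prop:key}
Let $F$ be an ergodic stationary harmonic cocycle with diffusivity $D>0$. Then
\[
\liminf_{n\to\infty}\sqrt n\,\TV_n(g)\ge\frac{\|F(g)\|_{L^\infty(\Omega)}}{\sqrt{2\pi D}}
\]
for every $g\in G$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $A$ be the left-hand side, which we may assume is finite. Let $\varphi$ be a real trigonometric polynomial, of any period, with $|\varphi|\le1$. For each $\omega$, the expression in square brackets in Proposition~\ref{prop:clt} is the integral of a function bounded by $1$ against $g\mu^n-\mu^n$. Its absolute value is therefore at most $2\TV_n(g)$. Pass to a subsequence along which $\sqrt n\,\TV_n(g)\to A$, and then to a further subsequence along which the convergence in Proposition~\ref{prop:clt} holds almost everywhere. We obtain
\[
\|F(g)\|_\infty\,\bigl|\E\,\varphi'(\sqrt D\,Z)\bigr|\le2A .
\]
Gaussian integration by parts gives $\E\,\varphi'(\sqrt DZ)=D^{-1/2}\,\E[Z\varphi(\sqrt DZ)]$. The Fej\'er means of the function $x\mapsto\operatorname{sign}(\sin(x/M))$ are bounded by $1$ and converge to it almost everywhere. Taking $\varphi$ to be one of these means, and letting first its order and then $M$ tend to infinity, we can make $\E[Z\varphi(\sqrt DZ)]$ arbitrarily close to $\E|Z|=\sqrt{2/\pi}$. Thus $\|F(g)\|_\infty\sqrt{2/(\pi D)}\le2A$, which is the claim.
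\end{proof}

\section{Proof of the main theorems}

\subsection{Weakly mixing representations}

\begin{proof}[Proof of Theorem~\ref{thm:wm}]
After restricting to the closed span of $b(G)$, we may assume that $\cH$ is separable. Let $W$ be given by Theorem~\ref{thm:gaussian} and put $F(x)=W(b(x))$ for $x\in G$. Linearity and equivariance of $W$ give \eqref{eq:stationary}, so $F$ is an ergodic stationary harmonic cocycle. Its diffusivity $\sum_s\mu(s)\|b(s)\|^2$ is positive, since $b\neq0$ and $S$ generates $G$. The random variable $F(g)$ is Gaussian with variance $\|b(g)\|^2>0$ and is therefore not essentially bounded. The claim follows from Proposition~\ref{prop:key}.
\end{proof}

\subsection{Finite-dimensional representations}

Let $b$ be a harmonic cocycle whose image spans a space $V$ of finite dimension $k\geq1$. Let $K$ be the closure of $\rho(G)$ in the orthogonal group of $V$, and let $du$ be its Haar probability measure. Define operators on $V$ by
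\[
Qv=\sum_s\mu(s)\langle b(s),v\rangle\,b(s)
\qquad\text{and}\qquad
\Sigma=\int_Ku^{-1}Qu\,du .
\]
The operator $\Sigma$ commutes with $K$. It is positive definite: if $\langle\Sigma\xi,\xi\rangle=0$ then $\xi$ is orthogonal to $ub(s)$ for all $u\in K$ and $s\in S$, and by the cocycle identity these vectors span $V$.

\begin{lemma}\label{lem:fd}
For every $g\in G$ we have
\[
\liminf_{n\to\infty}\,2\pi n\,\TV_n(g)^2\ge\langle b(g),\Sigma^{-1}b(g)\rangle .
\]
Moreover, $k\le\tau(G,\mu)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fd}]
For the first claim we may assume that $b(g)\ne0$. Let $\xi=\Sigma^{-1}b(g)$ and let $G$ act on $K$ by $x\cdot u=\rho(x)u$. This action is ergodic because $\rho(G)$ is dense in $K$. The function $F(x,u)=\langle b(x),u\xi\rangle$ satisfies \eqref{eq:stationary}, and its diffusivity is
\[
D=\int_K\langle Qu\xi,u\xi\rangle\,du=\langle\Sigma\xi,\xi\rangle=\langle b(g),\Sigma^{-1}b(g)\rangle>0 .
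\]
Since $F(g,\cdot)$ is continuous and Haar measure has full support, $\|F(g)\|_\infty\ge\langle b(g),\xi\rangle=D$. Proposition~\ref{prop:key} now gives the first claim.

Summing the first claim over the generators, we obtain
\[
\tau(G,\mu)\ge\sum_s\mu(s)\langle b(s),\Sigma^{-1}b(s)\rangle=\tr(\Sigma^{-1}Q).
\]
Since $\Sigma$ commutes with $K$, we have $\tr(\Sigma^{-1}Q)=\tr(\Sigma^{-1}u^{-1}Qu)$ for every $u\in K$. Integrating over $u$ shows that this trace equals $\tr(\Sigma^{-1}\Sigma)=k$.
\end{proof}

\subsection{The dimension bound and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\tau(G,\mu)<\infty$. Let $b$ be a harmonic cocycle and let $\cH$ be the closed span of its image. Choose a maximal family $(V_j)$ of pairwise orthogonal, non-zero, finite-dimensional invariant subspaces of $\cH$. The representation on the orthogonal complement of their sum is weakly mixing. If the projection of $b$ to this complement were non-zero, it would be non-zero at some $s\in S$, and Theorem~\ref{thm:wm} would give $\tau(G,\mu)=\infty$. Hence $\cH=\bigoplus_jV_j$. The projection of $b$ to any finite sum of the spaces $V_j$ is a harmonic cocycle whose image spans that sum. By Lemma~\ref{lem:fd}, every such sum has dimension at most $\tau(G,\mu)$, and so does $\cH$.

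Now let $G=\Z^k$, with $\mu(0)=1/2$ and $\mu(\pm e_j)=1/(4k)$. The function $x\mapsto\mu^n(x)-\mu^n(x-e_1)$ is odd under the reflection $x_1\mapsto1-x_1$. It is non-negative on $\{x_1\le0\}$, by induction on $n$ and the inequality $\mu(0)\ge\mu(e_1)$. It follows that $\TV_n(e_1)$ is the probability that the first coordinate of $X_n$ vanishes. Each step of this coordinate has variance $1/(2k)$, so the local central limit theorem gives $\TV_n(e_1)\sim\sqrt{k/(\pi n)}$. By symmetry,
\[
\tau(\Z^k,\mu)=2\pi\cdot\frac12\cdot\frac{k}{\pi}=k.
\]
The inclusion $\Z^k\to\R^k$ is a harmonic cocycle of the trivial representation, so $\delta(\Z^k)=k$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
If $\tau(G,\mu)<\infty$ then $\max_{s\in S}\TV_n(s)\to0$ along a subsequence, so $G$ is amenable by Reiter's criterion. It has $\HFD$ by Theorem~\ref{thm:wm}. The lower bound on $vb_1(G)$ is Shalom's theorem, and the upper bound follows from Lemma~\ref{lem:dimension} and Theorem~\ref{thm:main}.

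A torsion group has $vb_1(G)=0$. If $G$ is just infinite and $vb_1(G)\geq1$, choose a normal subgroup $N$ of finite index with infinite abelianization. Then $[N,N]$ is a normal subgroup of infinite index in $G$ and is therefore trivial, so $G$ is virtually abelian.
\end{proof}

\section{The lamplighter group}

Let $a$ be the element of $(\Z/2\Z)\wr\Z$ that switches the lamp at the origin, and let $t$ generate the base. The lazy switch--walk--switch measure is $\mu=\alpha*\beta*\alpha$, where $\alpha$ is uniform on $\{e,a\}$, $\beta(e)=1/2$ and $\beta(t^{\pm1})=1/4$. Its projection $(Y_n)$ to $\Z$ is the lazy simple random walk.

Fix $n\ge4$. Given the path $Y$, the lamps at time $n$ are independent and uniform on the interval that $Y$ has visited, and are off elsewhere. The same description applies to $t\mu^n$, with $Y$ started at $1$. Let
\[
r_y(m,M,x)=\P_y\Bigl(\min_{j\le n}Y_j=m,\ \max_{j\le n}Y_j=M,\ Y_n=x\Bigr).
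\]
We conclude that $\TV_n(a)=0$ and $\TV_n(t)\le\frac12\|r_0-r_1\|_1$. Since $\TV_n(gh)\le\TV_n(g)+\TV_n(h)$ and $\TV_n(g^{-1})=\TV_n(g)$, it is enough to bound $\|r_0-r_1\|_1$.

\medskip

\noindent\textbf{A smooth formula for the killed walk.}
Let $\Phi(\theta)=\cos^{2n}(\theta/2)$ for $|\theta|\le\pi$, and let $\Phi(\theta)=0$ otherwise. This function is of class $C^5$, and the bound $\cos(\theta/2)\le e^{-\theta^2/8}$ on $[-\pi,\pi]$ gives
\begin{equation}\label{eq:Phi}
|\Phi^{(j)}(\theta)|\lesssim n^{j/2}e^{-cn\theta^2}\qquad\text{for }0\le j\le5 .
\end{equation}
For real $z$, put $p(z)=\frac1{2\pi}\int\Phi(\theta)e^{i\theta z}\,d\theta$, so that $p(z)=\P_0(Y_n=z)$ when $z\in\Z$. Integrating by parts five times and using \eqref{eq:Phi}, we find that $p$ and its first three derivatives decay like $|z|^{-5}$, with
\begin{equation}\label{eq:p}
|p'''(z)|\lesssim n^{1/2}|z|^{-5}.
\end{equation}
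For real numbers $x,y$ and $u<w$, let $L=w-u$ and define
\begin{align}
q_x(y,u,w)&=\sum_{k\in\Z}\bigl[p(x-y+2kL)-p(x+y-2u+2kL)\bigr]\label{eq:images}\\
&=\frac2L\sum_{j\ge1}\Phi\Bigl(\frac{\pi j}L\Bigr)\sin\frac{\pi j(x-u)}L\,\sin\frac{\pi j(y-u)}L .\label{eq:modes}
\end{align}
The two expressions agree by Poisson summation. When all the variables are integers and $x,y\in[u,w]$, the reflection principle identifies $q_x(y,u,w)$ as the probability that the walk from $y$ stays in the open interval $(u,w)$ up to time $n$ and ends at $x$.

\begin{lemma}\label{lem:third}
If $x,y\in[u,w]$ and $1\le\ell\le L\le\ell+2$, then
\[
|\partial_y\partial_u\partial_w\,q_x(y,u,w)|\lesssim
\begin{cases}
n^{1/2}\ell^{-5}&\text{if }\ell\ge\sqrt n,\\
n^{-1}\ell^{-2}&\text{if }\ell<\sqrt n.
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:third}]
Suppose first that $\ell\ge\sqrt n$. The mixed derivative annihilates three terms of \eqref{eq:images}: the two terms with $k=0$ do not depend on $w$, and the second term with $k=-1$ does not depend on $u$. In every other term, the argument of $p$ has absolute value at least $|k|L$, and the chain rule contributes a factor $O(k^2)$. By \eqref{eq:p}, the derivative is at most a constant multiple of
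\[
\sum_{k\ge1}k^2n^{1/2}(k\ell)^{-5}\lesssim n^{1/2}\ell^{-5}.
\]

Suppose now that $\ell<\sqrt n$, so that $L\le3\ell<3\sqrt n$. The ratios $(x-u)/L$ and $(y-u)/L$ lie in $[0,1]$, and their partial derivatives of order $i\le 3$ are $O(L^{-i})$. By \eqref{eq:Phi}, the mixed derivative of the $j$th term of \eqref{eq:modes}, including the factor $2/L$, is at most a constant multiple of
\[
L^{-4}\bigl(j+j\sqrt n/L\bigr)^3e^{-cnj^2/L^2}\lesssim\ell^{-4}e^{-c'nj^2/\ell^2}.
\]
Summing over $j$ gives a bound of order $\ell^{-4}e^{-c'n/\ell^2}\lesssim n^{-1}\ell^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lamplighter}]
Consider a triple $(m,M,x)$ with $m\le0$, $M\ge1$ and $m\le x\le M$, and put $\ell=M-m$. For $y\in\{0,1\}$, inclusion--exclusion gives
\[
r_y(m,M,x)=q_x(y,m-1,M+1)-q_x(y,m,M+1)-q_x(y,m-1,M)+q_x(y,m,M).
\]
Up to sign, $r_1(m,M,x)-r_0(m,M,x)$ is therefore the integral of $\partial_y\partial_u\partial_wq_x$ over the unit cube $[0,1]\times[m-1,m]\times[M,M+1]$. There are $\ell(\ell+1)$ triples with a given value of $\ell$. By Lemma~\ref{lem:third}, their total contribution to $\|r_0-r_1\|_1$ is at most a constant multiple of
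\[
\sum_{1\le\ell<\sqrt n}n^{-1}+\sum_{\ell\ge\sqrt n}n^{1/2}\ell^{-3}\lesssim n^{-1/2}.
\]
The remaining triples correspond to the walk from $0$ avoiding $1$, or the walk from $1$ avoiding $0$, up to time $n$. By the reflection principle, each of these events has probability $\P_0(Y_n\in\{0,1\})\lesssim n^{-1/2}$. Hence $\|r_0-r_1\|_1\lesssim n^{-1/2}$, and the theorem follows.
\end{proof}

\end{document}
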